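\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\newcommand{\To}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\si}{\sigma}
\newcommand{\vphi}{\varphi}
\newcommand{\kk}{\Bbbk}
\newcommand{\Bb}{\overline{B}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\numberwithin{equation}{section}

\title[Homological smoothness of generalized Weyl algebras]{A short proof of the criterion for homological smoothness of generalized Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

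\begin{document}

\begin{abstract}
A short proof is given of Liu's criterion for a generalized Weyl algebra $B(\si,\vphi)$ over $B=\kk[z_1,z_2]$ to be homologically smooth. Two short exact sequences of bimodules and one computation of $\Tor$ reduce the question to the hypersurface $B/\vphi B$. The argument works over any field, for any automorphism, and in any number of variables.
\end{abstract}

\keywords{Generalized Weyl algebra, Homological smoothness, Jacobian criterion}
\subjclass[2020]{Primary 16E10, 16E40, 16S38}
\maketitle

\section{Introduction}

Bavula \cite{Bavula:GWA} associated a generalized Weyl algebra $W=B(\si,\vphi)$ with any algebra $B$ over a field $\kk$, automorphism $\si$ of $B$ and central element $\vphi\in B$. Global dimensions of these algebras were investigated by Bavula \cite{Bavula:gldim}, \cite{Bavula:tensor} and Hodges \cite{Hodges}. For $B=\kk[z]$, their Hochschild homology and cohomology were studied in \cite{FSS}, \cite{SSV}. Homological smoothness, that is, the existence of a finite resolution of $W$ by finitely generated projective bimodules, was characterized by Liu for $B=\kk[z]$ in \cite{Liu:one} and for $B=\kk[z_1,z_2]$ in \cite{Liu:two}. The main theorem of the latter paper, \cite[Thm.\ 3.1]{Liu:two}, is the case $n=2$ of the following statement (Theorem \ref{thm:main}).

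\begin{theorem}\label{thm:intro-main}
Let $\kk$ be any field, $B=\kk[z_1,\ldots,z_n]$, $\si\in\Aut(B)$ and $\vphi\in B$. Put $\vphi_i=\partial\vphi/\partial z_i$. Then $B(\si,\vphi)$ is homologically smooth if and only if $(\vphi,\vphi_1,\ldots,\vphi_n)=B$.
\end{theorem}

The proof in \cite{Liu:two} builds an infinite, eventually periodic free resolution of $W$ from a homotopy double complex, whose maps involve noncommutative partial derivatives and a noncommutative Jacobian determinant. Every $4$-cocycle is then exhibited as a coboundary by checking eight identities. Our purpose is to give a proof that needs neither this resolution nor any coordinate computation with $\si$. We compare $W$ directly with $\Bb=B/\vphi B$ and obtain (Propositions \ref{prop:suff}, \ref{prop:nec})

\begin{theorem}\label{thm:intro-reduction}
Let $B$ be a homologically smooth algebra whose enveloping algebra is noetherian, and let $\vphi\in B$ be a central non-zero-divisor. For any $\si\in\Aut(B)$, the algebra $B(\si,\vphi)$ is homologically smooth if and only if $\Bb$ is.
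\end{theorem}

For $\vphi\neq0$, Theorem \ref{thm:intro-main} is thereby reduced to the Jacobian criterion of commutative algebra. The idea is to treat the two generators $x$, $y$ of $W$ one at a time. Let $A$ be the subalgebra generated by $B$ and $x$. The bimodule $W\ot_AW$ has a two-term resolution by bimodules induced from $B$. The kernel of the multiplication $W\ot_AW\to W$ is generated by $y\ot1-1\ot y$, and differentiating the defining relations of $W$ identifies it with $(W/Wx)\ot_{\Bb}{}^\si(W/xW)$. This gives sufficiency. Necessity comes from the isomorphism $(W/yW)\ot^{\mathbf L}_W(W/Wx)\cong\Bb$.

Several ingredients come from earlier work. The elements $x\ot1-1\ot x$ and $y\ot1-1\ot y$ define the first differential of Liu's periodic complex \cite[\S3]{Liu:one}, and resolutions are induced from $B$ to $W$ there too. Quotients of $W/Wx$ and $W/yW$ serve to detect infinite global dimension in \cite{Bavula:gldim} and \cite[\S3.3]{Liu:two}. The description of the kernel of a multiplication map by a universal derivation is classical; see \cite{CQ}. Finally, the passage from $\vphi=0$ to $xy=\vphi$ is modelled on Kn\"orrer periodicity \cite{Knorrer}, in the form given by Orlov \cite[\S2]{Orlov}, where the subscheme $x=0$ links the two hypersurfaces. None of these results is used in the proofs. We know of no earlier source for Theorem \ref{thm:intro-reduction} or for the sequence \eqref{eq:second} on which it rests. The Nakayama automorphism, which is also determined in \cite{Liu:two}, is not considered here.

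Standard facts are collected in \S\ref{sec:prelim}, both theorems are proved in \S\ref{sec:smooth}, and \S\ref{sec:examples} contains examples.

\section{Preliminaries}\label{sec:prelim}

All algebras are over an arbitrary field $\kk$, and $\ot$ stands for $\ot_\kk$. Bimodules over an algebra $R$ are identified with left modules over $R^e=R\ot R^{\mathrm{op}}$. For $\si\in\Aut(B)$, the notation ${}^\si M$ (resp.\ $M^\si$) indicates that the left (resp.\ right) action of $b\in B$ on $M$ is replaced by that of $\si(b)$.

\subsection{Generalized Weyl algebras}

\begin{definition}[\cite{Bavula:GWA}]
Let $B$ be an algebra, $\si\in\Aut(B)$, and $\vphi\in B$ central. The generalized Weyl algebra (GWA) $W=B(\si,\vphi)$ is obtained by adjoining to $B$ two generators $x$, $y$ with the relations
\begin{equation}\label{eq:relations}
xb=\si(b)x,\quad by=y\si(b)\quad(b\in B),\qquad yx=\vphi,\quad xy=\si(\vphi).
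\end{equation}
\end{definition}

We use the standard basis of $W$ \cite{Bavula:GWA}: the elements $1$, $x^i$, $y^i$ ($i\geq1$) form a basis of $W$ both as a left and as a right $B$-module. Thus $W=\bigoplus_{i\in\mathbb Z}W_i$ is graded, with $W_i=Bx^i=x^iB$ and $W_{-i}=By^i=y^iB$ for $i\geq0$.

Put $\Bb=B/\vphi B$ and
\[
L=W/Wx,\qquad M=W/yW,\qquad N={}^\si(W/xW).
\]
Since $Bx=xB$ and $By=yB$, the algebra $B$ acts on $L$ from the right and on $M$, $N$ from the left. The relations $yx=\vphi$ and $xy=\si(\vphi)$ show that $\vphi$ acts as zero in each case. So $L$ is a $W$-$\Bb$-bimodule, and $M$, $N$ are $\Bb$-$W$-bimodules.

\begin{lemma}\label{lem:basic}
Suppose that $\vphi$ is a non-zero-divisor in $B$.
\begin{enumerate}
\item The elements $x$ and $y$ are non-zero-divisors in $W$. Hence each of the one-sided $W$-modules $L$, $M$, $N$ is the cokernel of an injective map $W\to W$.
\item The classes of the $y^i$ $(i\geq0)$ form a basis of $L$ over $\Bb$, and the classes of the $x^i$ $(i\geq0)$ form a basis of $M$ over $\Bb$.
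\end{enumerate}
\end{lemma}

\begin{proof}
As $W$ is free over $B$ on both sides, $yx=\vphi$ and $xy=\si(\vphi)$ are non-zero-divisors in $W$, which gives (1). Part (2) is read off from
\[
Wx=\bigoplus_{i\geq0}y^i\vphi B\oplus\bigoplus_{i\geq1}x^iB,\qquad
yW=\bigoplus_{i\geq0}B\vphi x^i\oplus\bigoplus_{i\geq1}By^i.\qedhere
\]
\end{proof}

\subsection{Perfect bimodules}

A module is \emph{perfect} if it has a finite resolution by finitely generated projective modules. Perfect modules are closed under finite direct sums and direct summands, and a module with a finite resolution by perfect modules is perfect. An algebra $R$ is \emph{homologically smooth} if it is a perfect $R^e$-module; the zero algebra is allowed. Polynomial algebras are homologically smooth by Hilbert's syzygy theorem.

Let $F_\bullet\to R$ be a finite resolution by finitely generated projective $R^e$-modules. It splits as a complex of right $R$-modules, so $F_\bullet\ot_RQ$ is a projective resolution of $Q$ for every left $R$-module $Q$. In particular, a homologically smooth algebra has finite global dimension. The next lemma will serve for both directions of the theorem.

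\begin{lemma}\label{lem:tensor}
Let $R$, $S$ be algebras with $R$ homologically smooth. Let $P$ be an $S$-$R$-bimodule and $Q$ an $R$-$S$-bimodule such that $\Tor^R_i(P,Q)=0$ for all $i>0$.
\begin{enumerate}
\item If $P$ and $Q$ are perfect over $S$, then $P\ot_RQ$ is perfect over $S^e$.
\item If $P$ and $Q$ are free over $S$, then $P\ot_RQ$ has finite projective dimension over $S^e$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $F_\bullet$ as above, the complex $P\ot_RF_\bullet\ot_RQ$ computes $\Tor^R_*(P,Q)$, so it is a finite resolution of the $S^e$-module $P\ot_RQ$. Each term is a direct summand of a finite direct sum of copies of $P\ot Q$. In case (1), $P\ot Q$ is perfect over $S^e$, as one sees by tensoring resolutions of $P$ and $Q$ over $\kk$. In case (2), it is free over $S^e$.
\end{proof}

\subsection{Commutative hypersurfaces}

The following is well known. We recall how it follows from the Jacobian criterion \cite[Thm.\ 16.19]{Eisenbud} and from the theorem that a commutative noetherian ring of finite Krull dimension is regular exactly when its global dimension is finite \cite[Ch.\ 19]{Eisenbud}.

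\begin{lemma}\label{lem:Jacobian}
Let $B=\kk[z_1,\ldots,z_n]$ and $0\neq\vphi\in B$. Then $\Bb$ is homologically smooth if and only if $(\vphi,\vphi_1,\ldots,\vphi_n)=B$.
\end{lemma}

\begin{proof}
If the ideal is $B$, then the Jacobian matrix of $\Bb^e=\kk[z,z']/(\vphi(z),\vphi(z'))$ has rank two at every point. So $\Bb^e$ is regular, and every finitely generated $\Bb^e$-module is perfect.

If the ideal is proper, it has a zero over the algebraic closure $\mathbb K$ of $\kk$, and $\vphi\in\mf m^2$ for the corresponding maximal ideal $\mf m$ of $\mathbb K\ot B$. The local ring of $\mathbb K\ot\Bb$ at $\mf m$ has dimension $n-1$ and embedding dimension $n$, so $\mathbb K\ot\Bb$ has infinite global dimension. Since homological smoothness is preserved by extension of the ground field, $\Bb$ is not homologically smooth.
\end{proof}

\section{Homological smoothness of a GWA}\label{sec:smooth}

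This section is devoted to the proof of

\begin{theorem}\label{thm:main}
Let $B=\kk[z_1,\ldots,z_n]$ and $\vphi\in B$. For every $\si\in\Aut(B)$, the algebra $W=B(\si,\vphi)$ is homologically smooth if and only if $(\vphi,\vphi_1,\ldots,\vphi_n)=B$.
\end{theorem}

In the propositions below, $W=B(\si,\vphi)$ is a GWA over an arbitrary algebra $B$. We specialize to polynomial algebras at the ends of \S\ref{subsec:suff} and \S\ref{subsec:nec}.

\subsection{Construction of two exact sequences}

Let $A\subseteq W$ be the subalgebra generated by $B$ and $x$.

\begin{proposition}\label{prop:sequences}
If $\vphi$ is a non-zero-divisor, there are exact sequences of $W$-bimodules
\begin{gather}
0\To W^\si\ot_BW\xrightarrow{\ \delta\ }W\ot_BW\To W\ot_AW\To0,\label{eq:first}\\
0\To L\ot_{\Bb}N\xrightarrow{\ \iota\ }W\ot_AW\To W\To0,\label{eq:second}
\end{gather}
where $\delta(v\ot w)=vx\ot w-v\ot xw$ and $\iota(\bar v\ot\bar w)=vy\ot w-v\ot yw$.
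\end{proposition}

\begin{proof}
We begin with \eqref{eq:first}. The maps $\delta'(v\ot w)=vx\ot w$ and $\delta''(v\ot w)=v\ot xw$ are well defined because $xb=\si(b)x$. The cokernel of $\delta=\delta'-\delta''$ is $W\ot_AW$, since $B$ and $x$ generate $A$. The map $\delta'$ is injective, because $x$ is a non-zero-divisor and $W$ is a free left $B$-module. Grade both tensor products by the degree of the first factor. Then $\delta'$ has degree one and $\delta''$ has degree zero. If $\xi\neq0$ has top component $\xi_i$, the component of $\delta(\xi)$ in degree $i+1$ is $\delta'(\xi_i)\neq0$. So $\delta$ is injective.

For \eqref{eq:second}, put $\theta=y\ot1-1\ot y\in W\ot_AW$. Elements of $A$ move across the tensor sign, so \eqref{eq:relations} gives
\[
x\theta=xy\ot1-1\ot xy=0,\qquad \theta x=yx\ot1-1\ot yx=0,\qquad b\theta=\theta\si(b)
\]
for $b\in B$. Hence $\iota(\bar v\ot\bar w)=v\theta w$ is well defined. Since $A$ and $y$ generate $W$, the cokernel of $\iota$ is $W\ot_WW=W$.

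It remains to see that $\iota$ is injective. The generator $e=\bar1\ot\bar1$ of the bimodule $L\ot_{\Bb}N$ satisfies
\[
be=e\si(b),\qquad ex=0,\qquad xe=0.
\]
These are precisely the equations obtained by applying the Leibniz rule to \eqref{eq:relations} with $B\mapsto0$, $x\mapsto0$, $y\mapsto e$. Therefore there is a derivation $D\colon W\to L\ot_{\Bb}N$ with $D(A)=0$ and $D(y)=e$. It is right $A$-linear, so $\pi(v\ot w)=D(v)w$ defines a linear map $\pi\colon W\ot_AW\to L\ot_{\Bb}N$. Now
\[
\pi\iota(vew)=D(vy)w-D(v)yw=vew,
\]
and thus $\pi\iota=\id$.
\end{proof}

\subsection{Proof of sufficiency}\label{subsec:suff}

\begin{proposition}\label{prop:suff}
Suppose that $\vphi$ is a non-zero-divisor. If $B$ and $\Bb$ are homologically smooth, then so is $W$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:tensor}\,(1) with $S=W$. Taking $R=B$, over which $W$ is free, we find that $W^\si\ot_BW$ and $W\ot_BW$ are perfect $W^e$-modules. By \eqref{eq:first}, so is $W\ot_AW$. Next take $R=\Bb$. By Lemma \ref{lem:basic}, $L$ is free over $\Bb$, and $L$, $N$ are perfect over $W$. Hence $L\ot_{\Bb}N$ is a perfect $W^e$-module. By \eqref{eq:second}, so is $W$.
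\end{proof}

Now let $B=\kk[z_1,\ldots,z_n]$ and $(\vphi,\vphi_1,\ldots,\vphi_n)=B$. Then $\vphi\neq0$, and $\Bb$ is homologically smooth by Lemma \ref{lem:Jacobian}. Proposition \ref{prop:suff} shows that $W$ is homologically smooth.

\subsection{Proof of necessity}\label{subsec:nec}

\begin{proposition}\label{prop:nec}
Suppose that $\vphi$ is a non-zero-divisor and $B^e$ is noetherian. If $W$ is homologically smooth, then so is $\Bb$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:basic}\,(1), left multiplication by $y$ gives a free resolution $0\to W\to W\to M\to0$. So $\Tor^W_*(M,L)$ is the homology of $L\xrightarrow{\,y\cdot\,}L$. This map shifts the $\Bb$-basis $\bar1,\bar y,\bar y^2,\ldots$ of $L$ by one step. Hence
\[
\Tor_i^W(M,L)=0\quad(i>0),\qquad M\ot_WL=W/(yW+Wx)\cong\Bb,
\]
the last map being an isomorphism of $\Bb$-bimodules. As $M$ and $L$ are free over $\Bb$, Lemma \ref{lem:tensor}\,(2) with $R=W$ and $S=\Bb$ shows that $\Bb$ has finite projective dimension over $\Bb^e$. The ring $\Bb^e$ is a quotient of $B^e$, hence noetherian, so the cyclic module $\Bb$ is perfect.
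\end{proof}

The degenerate case is due to Bavula (see \cite[\S3.3]{Liu:two}); we include a proof.

\begin{lemma}\label{lem:zero}
If $B\neq0$ and $\vphi=0$, then $W$ has infinite global dimension.
\end{lemma}

\begin{proof}
Here $xy=yx=0$, and the standard basis shows that right multiplications by $x$ and $y$ give a free resolution
\[
\cdots\xrightarrow{\ \cdot y\ }W\xrightarrow{\ \cdot x\ }W\xrightarrow{\ \cdot y\ }W\xrightarrow{\ \cdot x\ }W\To L\To0.
\]
Regard $B=W/(x,y)$ as a right $W$-module. The functor $B\ot_W-$ kills all differentials of the resolution, so $\Tor_i^W(B,L)\cong B\neq0$ for every $i\geq0$.
\end{proof}

Finally, let $B=\kk[z_1,\ldots,z_n]$ and suppose that $W$ is homologically smooth. Then $\vphi\neq0$ by Lemma \ref{lem:zero}, so $\Bb$ is homologically smooth by Proposition \ref{prop:nec}. Lemma \ref{lem:Jacobian} gives $(\vphi,\vphi_1,\ldots,\vphi_n)=B$. This completes the proof of Theorem \ref{thm:main}.\qed

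\section{Examples}\label{sec:examples}

\subsection{The algebras $U(\mf{sl}_2)$ and $\mathcal O_q(SL_2)$}

In characteristic zero, $U(\mf{sl}_2)$ is a GWA over $\kk[h,c]$ with $\vphi=c-h(h+1)$, so that $\Bb\cong\kk[h]$. The algebra $\mathcal O_q(SL_2)$ is a GWA over $\kk[b,c]$ with $\vphi=1+qbc$, so that $\Bb\cong\kk[b^{\pm1}]$. The known homological smoothness of these two algebras thus reduces to that of the affine line and the punctured affine line.

\subsection{An imperfect ground field}

Let $\kk=\mathbb F_p(t)$, $B=\kk[z_1,z_2]$, $\si=\id$ and $\vphi=z_1^p-t$. Both partial derivatives of $\vphi$ vanish, so $W$ is not homologically smooth. Eliminating $t=z_1^p-xy$ shows that $W$ is a localization of $\mathbb F_p[x,y,z_1,z_2]$, so $W$ nevertheless has finite global dimension.

\begin{remark}
The last proposition of \cite[\S3.3]{Liu:two} asserts that $W$ has infinite global dimension whenever the criterion fails. By this example, that assertion needs a hypothesis on $\kk$, such as being algebraically closed. The criterion for homological smoothness is unaffected, and holds over every field by Theorem \ref{thm:main}.
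\end{remark}

\begin{thebibliography}{99}

\bibitem{Bavula:GWA}
V.~V.~Bavula, \emph{Generalized Weyl algebras and their representations}, St.\ Petersburg Math.\ J.\ \textbf{4} (1993), 71--92.

\bibitem{Bavula:gldim}
V.~V.~Bavula, \emph{Global dimension of generalized Weyl algebras}, Representation theory of algebras (Cocoyoc, 1994), CMS Conf.\ Proc.\ \textbf{18}, Amer.\ Math.\ Soc., 1996, 81--107.

\bibitem{Bavula:tensor}
V.~V.~Bavula, \emph{Tensor homological minimal algebras, global dimension of the tensor product of algebras and of generalized Weyl algebras}, Bull.\ Sci.\ Math.\ \textbf{120} (1996), 293--335.

\bibitem{CQ}
J.~Cuntz and D.~Quillen, \emph{Algebra extensions and nonsingularity}, J.\ Amer.\ Math.\ Soc.\ \textbf{8} (1995), 251--289.

\bibitem{Eisenbud}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics \textbf{150}, Springer, 1995.

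\bibitem{FSS}
M.~A.~Farinati, A.~Solotar and M.~Su\'arez-\'Alvarez, \emph{Hochschild homology and cohomology of generalized Weyl algebras}, arXiv:math/0109025.

\bibitem{Hodges}
T.~J.~Hodges, \emph{Noncommutative deformations of type-$A$ Kleinian singularities}, J.\ Algebra \textbf{161} (1993), 271--290.

\bibitem{Knorrer}
H.~Kn\"orrer, \emph{Cohen-Macaulay modules on hypersurface singularities I}, Invent.\ Math.\ \textbf{88} (1987), 153--164.

\bibitem{Liu:one}
L.~Liu, \emph{Homological smoothness and deformations of generalized Weyl algebras}, arXiv:1304.7117.

\bibitem{Liu:two}
L.~Liu, \emph{On homological smoothness of generalized Weyl algebras over polynomial algebras in two variables}, arXiv:1711.05970.

\bibitem{Orlov}
D.~Orlov, \emph{Triangulated categories of singularities and D-branes in Landau-Ginzburg models}, arXiv:math/0302304.

\bibitem{SSV}
A.~Solotar, M.~Su\'arez-\'Alvarez and Q.~Vivas, \emph{Hochschild homology and cohomology of generalized Weyl algebras: the quantum case}, arXiv:1106.5289.

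\end{thebibliography}

\end{document}
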